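\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{qu}{Question}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\ZZ{\mathbb{Z}}
\def\Pr{\mathbb{P}}
\def\PP{\mathcal{P}}
\def\WW{\mathcal{W}}
\def\R{\mathsf{R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Eroders and random errors]{A sharp criterion for an eroder to repair random errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cellular automaton is an eroder if it repairs every finite set of errors in a valid configuration. Multi-scale arguments going back to G\'acs show that an eroder also repairs sparse random errors on the whole lattice, provided that it works in sub-quadratic time. We prove that this is best possible, by constructing a one-dimensional quadratic-time eroder that fails at every positive density of errors. More generally, suppose that errors of diameter $n$ are repaired in time $O(n^a)$ and spread a distance $O(n^b)$. We show that sparse random errors are always repaired if $1/a+1/b>1$, and that this can fail for all rational exponents with $1/a+1/b\le 1$. In particular, any polynomial time suffices if the spread is linear. The last statement extends to probabilistic cellular automata, with no assumption of monotonicity.
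\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An eroder is a cellular automaton that repairs any finite set of errors in a valid configuration. In this paper we ask when an eroder also repairs infinitely many errors, scattered at random with small density. We shall show that the answer is decided by one inequality between two exponents, which measure how long a finite set of errors survives and how far it spreads. It follows that the known sufficient condition, repair in sub-quadratic time, is sharp.

We start with the definitions. Let $\Sigma$ be a finite alphabet and let $d\ge1$. Distances in $\ZZ^d$ are measured in the $\ell^\infty$-norm. We write $N(S,\rho)$ for the set of sites within distance $\rho$ of $S$, and call $\|S\|=\diam(S)+1$ the \emph{size} of a finite non-empty set $S$. A \emph{cellular automaton} of radius $r\ge1$ is a translation-invariant map $F\colon\Sigma^{\ZZ^d}\to\Sigma^{\ZZ^d}$ such that $F(y)(v)$ depends only on the restriction of $y$ to $N(v,r)$. We write $y_t=F^t(y)$.

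Throughout, $X\subset\Sigma^{\ZZ^d}$ is a non-empty subshift of finite type, that is, the set of configurations avoiding a given finite list of finite patterns. Its elements are called \emph{valid}, and we assume that $F$ fixes each of them. For example, $X$ might consist of a single constant configuration, or of all proper $k$-colourings of $\ZZ^d$.

\begin{defn}
Let $a\ge b\ge1$. We say that $F$ is an \emph{$(a,b)$-eroder} of $X$ if there is a constant $C\ge1$ such that, whenever $y$ agrees with some $x\in X$ outside a finite non-empty set $S$,
\begin{enumerate}
\item[(E1)] $y_t\in X$ for every $t\ge C\|S\|^a$, and
\item[(E2)] $y_t$ agrees with $x$ outside $N\big(S,C\|S\|^b\big)$ for every $t\ge0$.
\end{enumerate}
\end{defn}

Information travels at bounded speed, so (E1) alone makes $F$ an $(a,a)$-eroder. Thus nothing is lost by assuming that $b\le a$.

A random set $E\subset\ZZ^d$ is \emph{$\eps$-random} if $\Pr(I\subset E)\le\eps^{|I|}$ for every finite set $I$. A random configuration $y$ is an \emph{$\eps$-perturbation} of $x\in X$ if the set of sites at which $y$ and $x$ differ is $\eps$-random. We say that $F$ \emph{stabilises $X$ from random perturbations} if two conditions hold. First, for all sufficiently small $\eps$ and every such $x$ and $y$, the trajectory $y_t$ almost surely converges, site by site, to a limit $y_\infty\in X$. Second, $\Pr\big(y_\infty(v)\ne x(v)\big)\to0$ as $\eps\to0$, uniformly in $x$, $y$ and $v$.

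The passage from finite to random errors is a basic step in the theory of fault-tolerant computation. The usual tool is the sparsity argument of G\'acs~\cite{G86,G01}, streamlined by Durand, Romashchenko and Shen~\cite{DRS}, which splits a random set into islands that are repaired before they can interact. Taati~\cite{Taati} used it to show that linear-time eroders, such as the G\'acs--Kurdyumov--Levin automaton, remove sparse Bernoulli noise. Similar decompositions give thresholds for decoders of quantum codes~\cite{BH,Lake,SBL}. Fat\`es, Marcovici and Taati~\cite[Theorem~6.5]{FMT} proved that a linear-time eroder of any subshift of finite type stabilises it from random perturbations, and observed that a result of G\'acs extends this to sub-quadratic time.

The argument stops there, because each new scale supplies only twice as many errors as the previous one. On the other hand, several of the eroders constructed in~\cite{FMT} work in quadratic time. Moreover, Fontes, Schonmann and Sidoravicius~\cite{FSS} were able to handle super-linear erosion times for the zero-temperature Ising model, using its monotonicity. This leaves the following question.

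\begin{qu}
Does every polynomial-time eroder stabilise from random perturbations? If not, where is the boundary?
\end{qu}

Our two main theorems answer it.

\begin{thm}\label{stable}
Let $a\ge b\ge1$ satisfy $1/a+1/b>1$. Then every $(a,b)$-eroder of $X$ stabilises $X$ from random perturbations.

Moreover, for each such eroder and each $s\ge1$ with $a^{-s}+b^{-s}>1$, there is $c>0$ such that the following holds for all sufficiently small $\eps$. If $y$ is an $\eps$-perturbation of a valid configuration, then for all $v\in\ZZ^d$ and $t\ge0$,
$$\Pr\big(y_u(v)\ne y_\infty(v)\textup{ for some }u\ge t\big)\;\le\;\eps^{\,c(\log(t+2))^s}.$$
\end{thm}

\begin{thm}\label{unstable}
Let $d\ge1$, and let $a\ge b>1$ be rational. There is an alphabet containing symbols $0$ and $*$, and an $(a,b)$-eroder of the all-zero configuration, with the following properties. Let $\eps\in(0,1)$, and let the $y(v)$ be independent, equal to $*$ with probability $\eps$ and to $0$ otherwise.
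\begin{enumerate}
\item[$(a)$] If $1/a+1/b\le1$, then almost surely each site is non-zero at all sufficiently large times.
\item[$(b)$] If $s>0$ and $a^{-s}+b^{-s}<1$, then there is $D=D(a,b,s,\eps)$ such that $\Pr\big(y_t(v)\ne0\big)\ge\exp\big(-D(\log t)^s\big)$ for all $v$ and all $t\ge2$.
\end{enumerate}
\end{thm}

Taking $a=b=2$ gives a quadratic-time eroder that fails at every density. We know of no earlier example of an eroder, of any speed, that fails to remove arbitrarily sparse independent errors in the initial configuration. (When new errors arrive at every time step, unstable eroders are well known; see~\cite{GT}.) Since the exponents of an eroder may always be increased, the two theorems settle every pair $(a,b)$ except the irrational points of the curve $1/a+1/b=1$. For rational $a\ge b>1$ in the stable region they also show that the worst-case tail of the repair time is $\exp\big(-(\log t)^{s_*+o(1)}\big)$, where $a^{-s_*}+b^{-s_*}=1$.

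The case $a=b<2$ of the first statement of Theorem~\ref{stable} is the known result. At the other extreme, if $b=1$ then any polynomial time is enough. In Section~\ref{Qsec} we extend this case to probabilistic cellular automata.

The inequality has a simple explanation. An island of errors of size $\ell$ can be formed from an island of size $\ell^{1/b}$, which is able to reach a distance $\ell$, and an island of size $\ell^{1/a}$, which is able to survive until the first one arrives. If islands of size $\ell$ on the line have density $\ell^{-\gamma}$, then such pairs have density about $\ell^{1-\gamma(1/a+1/b)}$. This is at most $\ell^{-\gamma}$ for large $\gamma$ precisely when $1/a+1/b>1$.

To prove Theorem~\ref{stable}, we replace the symmetric decomposition of~\cite{G86,DRS} by a merging process that treats the larger and the smaller of two islands differently. Merging processes of this general type appear in the work of Aizenman and Lebowitz~\cite{AL} and of M\'enard and Singh~\cite{MS}. We control ours by a weighted count of hierarchies, a technique developed for bootstrap percolation by Holroyd~\cite{Hol} and by Gravner, Holroyd and Morris~\cite{GHM}. As in~\cite{GHM}, the probabilistic cost of the pieces of a hierarchy pays for the number of ways to arrange them. To prove Theorem~\ref{unstable}, we build an automaton that carries out the merging just described. Some care is needed, since it must obey (E1) and (E2) from \emph{every} finite configuration, however meaningless.

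Logarithms are natural unless a base is shown, and intervals are intervals of integers. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ never depend on the length scale under discussion.

In Section~\ref{sepsec} we show that suitably separated sets of errors are repaired independently. In Section~\ref{hiersec} we count hierarchies, and in Section~\ref{proofsec} we deduce Theorem~\ref{stable}. The automaton of Theorem~\ref{unstable} is constructed in Section~\ref{consec} and analysed in Section~\ref{unstsec}. Section~\ref{Qsec} contains the probabilistic extension and some open problems.

\section{A lemma on separated errors}\label{sepsec}

This section is deterministic. With a view to Section~\ref{Qsec}, we allow the local rule to vary with the site and the time. Thus $y_t=F_t(y_{t-1})$, where each map $F_t$ has radius $r$ and fixes every element of $X$. Fix $a\ge b\ge1$ and $C\ge1$, and set
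$$K=(r+1)(C+3).$$
Call a finite non-empty set $S$ \emph{erasable} if (E1) and (E2) hold for every $x\in X$ and every $y$ that agrees with $x$ outside $S$. The \emph{territory} of $S$ is $\overline S=N\big(S,C\|S\|^b\big)$.

\begin{defn}
Two disjoint finite non-empty sets $S$ and $T$, with $\|S\|\ge\|T\|$, are \emph{linked} if
$$\dist(S,T)\;\le\;K\min\big\{\|S\|^b,\|T\|^a\big\}.$$
\end{defn}

So two sets are unlinked if the larger cannot reach the smaller, or if the smaller is repaired before the larger can arrive. Given a family $\PP$ of finite non-empty sets, define
$$\tau(v)\;=\;\sup\big\{C\|S\|^a \,:\, S\in\PP,\ v\in\overline S\big\},$$
with $\sup\emptyset=0$.

\begin{lemma}\label{sep}
Let $\PP$ be a family of disjoint, pairwise unlinked, erasable sets, such that $\tau(v)<\infty$ for every $v$. If $y$ agrees with some $x\in X$ outside the union of $\PP$, then there is $y_\infty\in X$ such that $y_t(v)=y_\infty(v)$ whenever $t\ge\tau(v)$.
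\end{lemma}

Note that the conclusion implies that $y_t(v)=x(v)$ for all $t$ if $v$ lies in no territory. The proof removes one island at a time, as in~\cite{Taati,FMT}.

\begin{proof}
Suppose first that $\PP$ is finite. We use induction on $|\PP|$, the empty family being trivial. Let $S\in\PP$ have minimal size $n$, and set $\rho=Cn^b$ and $u=\lceil Cn^a\rceil$. Every other member of $\PP$ is at distance more than $Kn^b$ from $S$, and so misses $\overline S$.

Let $z$ agree with $y$ on $S$ and with $x$ elsewhere. Then $\tilde x=z_u$ is valid, and agrees with $x$ outside $\overline S$. Let $\tilde y$ agree with $\tilde x$ on $\overline S$ and with $y$ elsewhere. Thus $\tilde y$ differs from $\tilde x$ only on the members of $\PP\setminus\{S\}$. We claim that
\begin{equation}\label{quiet}
\tilde y_t=\tilde x\quad\text{on }N(S,\rho+2r),\qquad\text{for all }t\le u.
\end{equation}
Indeed, $Kn^a\ge\rho+2r+ru$. So if $T\in\PP$ and $\dist(S,T)>Kn^a$, then we may replace $\tilde y$ by $\tilde x$ on $T$ without affecting~\eqref{quiet}. Each remaining $T\in\PP\setminus\{S\}$ satisfies
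$$\dist(S,T)\;>\;K\|T\|^b\;\ge\;\rho+2r+C\|T\|^b,$$
so its territory misses $N(S,\rho+2r)$. The induction hypothesis, applied to these remaining sets, now gives~\eqref{quiet}.

We next claim that, for $t\le u$, we have $y_t=z_t$ on $\overline S$ and $y_t=\tilde y_t$ outside $\overline S$. This is true for $t=0$. By~\eqref{quiet} and (E2), both $z_t$ and $\tilde y_t$ equal $x$ on $N(S,\rho+2r)\setminus\overline S$ for all $t\le u$. So if the claim holds at time $t<u$, then $y_t=z_t$ on all of $N(S,\rho+2r)$. Hence $y_{t+1}=z_{t+1}$ on $N(S,\rho+r)$, and clearly $y_{t+1}=\tilde y_{t+1}$ outside this set. Since $z_{t+1}$ and $\tilde y_{t+1}$ agree on $N(S,\rho+r)\setminus\overline S$, the claim holds at time $t+1$.

On $\overline S$ we have $z_u=\tilde x=\tilde y_u$, and therefore $y_u=\tilde y_u$ everywhere. Thus $y_t(v)=\tilde y_t(v)$ unless $v\in\overline S$ and $t<Cn^a$. The result follows by applying the induction hypothesis to $\tilde y$.

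Now let $\PP$ be infinite, and fix a finite set $V$ and a time $t$. Only finitely many members of $\PP$ meet $N(V,rt)$, and replacing $y$ by $x$ on all the others changes nothing in $V$ up to time $t$. By the finite case, there is $x'\in X$ such that $y_u(v)=x'(v)$ for all $v\in V$ and $\tau(v)\le u\le t$. It follows that each site $v$ is constant from time $\tau(v)$ onwards, and that the limit agrees with a valid configuration on every finite set. So the limit is valid.
\end{proof}

\section{Hierarchies}\label{hiersec}

We shall obtain unlinked sets by merging linked ones for as long as possible. The sets that can arise are the following.

\begin{defn}
\emph{Clusters} are defined recursively. Every singleton is a cluster, and the union of two disjoint linked clusters is a cluster.
\end{defn}

A cluster may be assembled by many different hierarchies of mergers. Rather than count all of them, we extract from each a small subset which is already unlikely to consist of errors. A \emph{shape} is a finite non-empty subset of $\ZZ^d$, considered up to translation, and the \emph{weight} of a collection $\WW$ of shapes is
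$$w(\WW)\;=\;\sum_{W\in\WW}\eps^{|W|}.$$
If $E$ is $\eps$-random and $\Lambda$ is finite, then $E\cap\Lambda$ contains a translate of a member of $\WW$ with probability at most $|\Lambda|\,w(\WW)$.

In this section and the next, fix $s\ge1$ with $a^{-s}+b^{-s}>1$, and write $\phi(n)=(1+\log n)^s$.

\begin{prop}\label{count}
There is $\kappa>0$ such that the following holds for all sufficiently small $\eps$. For each integer $n\ge1$ there is a collection $\WW_n$ of shapes, with
$$w(\WW_n)\;\le\;\eps^{\kappa\phi(n)},$$
such that every cluster of size at least $n$ contains a translate of a member of $\WW_n$.
\end{prop}

We need some parameters. Choose $\delta\in(0,1)$ so that
$$\gamma\;:=\;(1-\delta)^s\big(a^{-s}+b^{-s}\big)-1\;>\;0.$$
Given $n$, set
$$\lambda=n^{1-\delta},\qquad n_1=\big\lceil\lambda^{1/b}\big\rceil,\qquad n_2=\big\lceil\lambda^{1/a}\big\rceil,\qquad h=\left\lceil\frac{n^\delta}{3K+3}\right\rceil.$$
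Choose $n_0\ge1$ such that, for every $n>n_0$,
\begin{equation}\label{n0}
2\le n_2\le n_1<n,\qquad (K+2)\lambda\le \frac n3-1,\qquad h\ge2\phi(n)+2.
\end{equation}
The next lemma says that a large cluster contains either two large pieces or a long chain of small ones.

\begin{lemma}\label{split}
Let $n>n_0$. Every cluster of size at least $n$ contains one of the following:
\begin{enumerate}
\item[$(a)$] two disjoint clusters, of sizes at least $n_1$ and at least $n_2$, whose union has size at most $(K+2)n^b$;
\item[$(b)$] disjoint clusters $T^1,\dots,T^h$, each of size less than $n$, such that $\dist(T^i,T^{i+1})\le K\|T^i\|^a$ for $1\le i<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ and $T$ are linked and $\|S\|\ge\|T\|$, then
\begin{equation}\label{union}
\|S\cup T\|\;\le\;\|S\|+\|T\|+\dist(S,T)\;\le\;(K+2)\|S\|^b.
\end{equation}
Let $S$ be minimal under inclusion among the clusters of size at least $n$ contained in the given one. It is the union of two linked clusters of size less than $n$, so $\|S\|\le(K+2)n^b$.

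By repeatedly passing to the larger part of a merger, we find clusters $S_0\subset S_1\subset\dots\subset S_k=S$, where $S_0$ is a singleton and $S_i=S_{i-1}\cup T_i$. Here $T_i$ is a cluster, disjoint from and linked to $S_{i-1}$, with $\|T_i\|\le\|S_{i-1}\|$. Let $j$ be minimal such that $\|S_j\|\ge n_1$. Then $j\ge1$ and $\|S_{j-1}\|<\lambda^{1/b}$, so $\|S_j\|\le(K+2)\lambda$ by~\eqref{union}.

If $\|T_i\|\ge n_2$ for some $i>j$, then $S_j$ and $T_i$ satisfy $(a)$. So suppose that $\|T_i\|<\lambda^{1/a}$ for every $i>j$. By~\eqref{n0}, some site of $S$ is at distance at least $n/3$ from $S_j$. Let $T^1$ be the set $T_i$ containing it. Each $T_i$ with $i>j$ is within distance $K\|T_i\|^a$ either of $S_j$ or of some $T_{i'}$ with $j<i'<i$. Tracing back, we obtain disjoint clusters $T^1,\dots,T^g$ and $T^{g+1}=S_j$, with $\dist(T^i,T^{i+1})\le K\|T^i\|^a$ for each $i\le g$. Hence
$$\frac n3\;\le\;\sum_{i=1}^g\big(\|T^i\|+K\|T^i\|^a\big)\;\le\;g(K+1)\lambda.$$
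So $g\ge h$, and $(b)$ holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Set $\kappa=1/\phi(n_0)$ and $\eta=\eps^\kappa$. Since $s\ge1$, we have
\begin{equation}\label{poly}
\eta^{\phi(m)}\;\le\;\eta\, m^{\log\eta}\qquad\text{for all }m\ge1.
\end{equation}
In particular, if $\eps$ is sufficiently small then $\eta\le1/2$,
\begin{equation}\label{small}
(3K+6)^d\,m^{bd}\,\eta^{\gamma\phi(m)}\le\frac12\ \text{ for all }m\ge1,\quad\text{and}\quad\sum_{m\ge1}(3K+6)^d\,m^{2ad}\,\eta^{\phi(m)}\le\eta^{1/2}.
\end{equation}

We construct $\WW_n$ by induction. For $n\le n_0$ it consists of the singleton shape, whose weight is $\eps\le\eta^{\phi(n)}$. For $n>n_0$ we take $\WW_n=\WW'\cup\WW''$, with one collection for each alternative of Lemma~\ref{split}.

Let $\WW'$ consist of the shapes of size at most $(K+2)n^b$ that are disjoint unions of a translate of a member of $\WW_{n_1}$ and a translate of a member of $\WW_{n_2}$. Given the two members, there are at most $(3K+6)^dn^{bd}$ relative positions. Also $\phi(n_1)+\phi(n_2)\ge(1+\gamma)\phi(n)$, by the choice of $\gamma$. So by~\eqref{small},
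$$w(\WW')\;\le\;(3K+6)^d\,n^{bd}\,\eta^{(1+\gamma)\phi(n)}\;\le\;\tfrac12\,\eta^{\phi(n)}.$$

Let $\WW''$ consist of the disjoint unions $W_1\cup\dots\cup W_h$ with the following property. For some $m_1,\dots,m_h<n$, each $W_i$ is a translate of a member of $\WW_{m_i}$, and every site of $W_i$ is within distance $(K+2)(m_im_{i+1})^a$ of every site of $W_{i+1}$. A cluster satisfying $(b)$ contains such a union, with $m_i=\|T^i\|$ and $W_i\subset T^i$. Given the $h$ members, there are at most $(3K+6)^d(m_im_{i+1})^{ad}$ positions for $W_{i+1}$ relative to $W_i$. So by~\eqref{small} and~\eqref{n0},
$$w(\WW'')\;\le\;\bigg(\sum_{m<n}(3K+6)^d\,m^{2ad}\,\eta^{\phi(m)}\bigg)^h\;\le\;\eta^{h/2}\;\le\;\tfrac12\,\eta^{\phi(n)}.$$
Adding the two bounds completes the induction.
\end{proof}

\section{The proof of Theorem~\ref{stable}}\label{proofsec}

It remains to partition the errors into sets to which Lemma~\ref{sep} applies.

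\begin{prop}\label{partition}
There is $c>0$ such that the following holds for all sufficiently small $\eps$. If $E$ is $\eps$-random, then almost surely $E$ has a partition $\PP$ into pairwise unlinked finite sets, and $\PP$ can be chosen so that
$$\Pr\big(\tau(v)>t\big)\;\le\;\eps^{\,c(\log(t+2))^s}$$
for all $v\in\ZZ^d$ and $t\ge0$.
\end{prop}

\begin{proof}
Let $B(v,t)$ be the event that $E$ contains a cluster $S$ with $v\in\overline S$ and $C\|S\|^a>t$. If such a cluster has size $n$, then it lies in $N(v,Cn^b+n)$, which has at most $(5Cn^b)^d$ sites. Let $n(t)$ be the least positive integer $n$ with $Cn^a>t$, and let $\eta=\eps^\kappa$. By Proposition~\ref{count} and~\eqref{poly}, if $\eps$ is small then
$$\Pr\big(B(v,t)\big)\;\le\;\sum_{n\ge n(t)}(5Cn^b)^d\,\eta^{\phi(n)}\;\le\;\eta^{\phi(n(t))/2}.$$
Since $\log(t+2)\le\log(3C)+a\log n(t)$, this is at most $\eps^{c(\log(t+2))^s}$ for a suitable $c>0$. Letting $t\to\infty$, we see that almost surely each site lies in the territory of only finitely many clusters contained in $E$.

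Now add the sites of $E$ one at a time, in a fixed order, as singletons. After each addition, merge linked pairs, chosen by a fixed rule, until none remain. At every stage we have a partition of a finite set into pairwise unlinked clusters. Each site lies in only finitely many clusters, so the part containing it is eventually constant. The limiting parts form a partition $\PP$ of $E$ into pairwise unlinked clusters, and $\tau(v)>t$ implies $B(v,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
The value $s=1$ is admissible, because $1/a+1/b>1$. Let $y$ be an $\eps$-perturbation of $x\in X$, and apply Proposition~\ref{partition} to the set on which they differ. Every finite non-empty set is erasable, and almost surely $\tau(v)<\infty$ for every $v$. By Lemma~\ref{sep}, the trajectory converges to some $y_\infty\in X$, and $y_u(v)=y_\infty(v)$ for all $u\ge\tau(v)$. This gives the tail bound. Finally, if $\tau(v)=0$ then $y_\infty(v)=x(v)$, so $\Pr\big(y_\infty(v)\ne x(v)\big)\le\eps^{c(\log2)^s}$.
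\end{proof}

\section{An eroder with two clocks}\label{consec}

In this section we construct the automaton of Theorem~\ref{unstable}, and check that it is an $(a,b)$-eroder. Fix rational numbers $a\ge b>1$. We may assume that $d=1$, since in higher dimensions we can run the same rule on each line parallel to the first axis.

The idea is as follows. A block of $n$ sites shines a beam to the right for about $n^b$ steps, and then lies dormant until about $n^a$ steps have passed. A probe travels with the beam. If the probe finds another block, then a signal runs back along the beam and turns everything in between into one new block.

We begin with the clocks. A \emph{shuttle} is a head with finitely many states, working on a finite tape over a finite alphabet. In each step it reads and rewrites the cell beneath it and changes state. It then moves one cell in its current direction, or reverses direction if it is at the end of the tape; it can detect which of these happens. A sweep to the right and back is called a \emph{round}, and takes $2n$ steps on a tape of length $n$. The shuttle may halt at the end of a round.

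\begin{lemma}\label{clock}
There is a shuttle with the following properties on a tape of any length $n$. Each tape symbol is either \emph{lit} or \emph{dark}, and the shuttle never lights a dark cell. There is an initial state, and a lit tape symbol called \emph{fresh}.
\begin{enumerate}
\item[$(a)$] From any state, position and tape, the shuttle halts within $O(n^a)$ steps. Within $O(n^b)$ steps it has either halted or made every cell dark.
\item[$(b)$] From the initial state, at the left end of a fresh tape, it leaves every cell lit for at least $n^b$ steps, and runs for at least $n^a$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a rational $\alpha>1$, choose integers $B,M\ge2$ with $M=B^{\alpha-1}$. We first describe a clock with exponent $\alpha$. Each cell holds a digit in $\{0,\dots,M-1\}$, and may be marked. A fresh cell is marked and holds $M-1$. The head begins every round in the same state, and does one of three things.
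\begin{itemize}
\item If no cell is marked, then it halts.
\item If the leftmost marked cell holds a positive digit, then it decreases this digit by one and marks every cell.
\item If the leftmost marked cell holds $0$, then it changes this digit to $M-1$, and erases all marks except the $B$th, the $2B$th, and so on.
\end{itemize}
Finitely many states suffice for this.

Let $k=\lfloor\log_Bn\rfloor$, and start a round with every cell marked. After $j$ consecutive rounds of the third kind, the marked cells are the multiples of $B^j$. So the clock repeatedly subtracts one from the number whose base-$M$ digits are stored in cells $1,B,\dots,B^k$, and halts after trying to subtract one from zero. The digit in cell $B^j$ is inspected in at most $M^{k+1-j}$ rounds, so there are at most $2M^{k+1}+1=O(n^{\alpha-1})$ rounds in all. On a fresh tape there are at least $M^{k+1}\ge n^{\alpha-1}$ rounds.

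From an arbitrary configuration, the current round ends within $2n$ steps. Each later round of the third kind at least halves the number of marks. So within $\log_2n+2$ further rounds, either the clock halts or every cell is marked. Thus it always halts within $O(n^\alpha)$ steps.

Now give each cell two tracks and a lamp, which is on in a fresh cell. Run the clock with exponent $b$ on the first track. When it finishes, run the clock with exponent $a$ on the second track, switching off the lamp in every cell visited. This shuttle has the required properties.
\end{proof}

We next run shuttles inside a cellular automaton $G$ of radius one. A site is either \emph{vacant}, or carries a tape symbol together with one of the following: an arrow $\rightarrow$, an arrow $\leftarrow$, or a state of the head (including its direction). A head makes one step of the shuttle. It regards its right neighbour as part of its tape if that site carries $\leftarrow$, and its left neighbour as part of its tape if that site carries $\rightarrow$. When it moves, it leaves behind an arrow pointing to its new position. When it halts, its site becomes vacant. An arrow that points at a vacant site, or at an opposing arrow, is deleted, and its site becomes vacant. Nothing else changes.

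A \emph{block} is a maximal interval that reads $\rightarrow\cdots\rightarrow H\leftarrow\cdots\leftarrow$, where $H$ is a head and either run of arrows may be empty.

\begin{obs}\label{blocks}
Under $G$, each finite block keeps the same sites, and runs the shuttle on them, until the shuttle halts. If all non-vacant sites lie in an interval of length $n$, then an arrow that belongs to no block is deleted within $n$ steps.
\end{obs}

\begin{proof}
The left neighbour of a block does not carry $\rightarrow$. It could acquire this arrow only if it were a head moving into the block. That is impossible, because the leftmost site of a block does not carry $\leftarrow$. The right end is symmetric. A maximal run of equal arrows that belongs to no block points at a vacant site or at an opposing arrow, and so loses one site in each step.
\end{proof}

We can now define $F$. The state of a site has three components. The first is a state of $G$, or an extra symbol $\R$. The other two are bits, which record whether the site is \emph{in the beam} and whether it has a \emph{probe}. A site is \emph{occupied} if its first component is not vacant. It is \emph{lit} if it holds $\R$ or a lit tape symbol. The state of $v$ at time $t+1$ is obtained from the configuration at time $t$ by the following rules.
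\begin{enumerate}
\item[(R1)] The site $v$ is in the beam if and only if $v$ was lit, or both $v-1$ and $v-2$ were in the beam.
\item[(R2)] The site $v$ has a probe if and only if $v-1$ had a probe and was in the beam.
\item[(R3)] The site $v$ holds $\R$ if and only if either
\begin{enumerate}
\item[(i)] $v+1$ held $\R$, and $v$ was occupied or in the beam; or
\item[(ii)] $v$ was occupied and had a probe, and $v+1$ was vacant.
\end{enumerate}
\item[(R4)] Suppose that $v$ does not receive $\R$ from (R3). If $v$ held $\R$, then it receives the fresh symbol. This comes with the arrow $\leftarrow$ if $v-1$ was occupied or in the beam, and with a head in the initial state otherwise. If $v$ did not hold $\R$, then it follows $G$, with $\R$ treated as a motionless head.
\end{enumerate}
Let $0$ be the vacant state with no beam and no probe, and let $*$ be the state that holds $\R$, is in the beam and has a probe. The all-zero configuration is fixed. Note that a vacant site can become occupied only through (R3)(i).

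A \emph{signal} is a maximal sequence of space-time points $(q,u),(q-1,u+1),\dots$ at which $\R$ is held. We say that it \emph{starts} at $(q,u)$.

\begin{lemma}\label{erodes}
$F$ is an $(a,b)$-eroder of the all-zero configuration.
\end{lemma}

\begin{proof}
Suppose that all non-zero sites initially lie in $[1,n]$. By induction on $t$, at time $t$ all occupied sites lie in $[1,n]$, and all beam sites and probes lie in $[1,n+t]$. Probes move right at speed one and are never created, so (R3)(ii) does not act after time $n$. Signals move left at speed one, so none remains at time $2n+1$. From then on, the first component follows $G$.

By Observation~\ref{blocks} and Lemma~\ref{clock}$(a)$, no site is lit from some time $t_1=O(n^b)$ onwards, and no site is occupied after time $O(n^a)$. By (R1), at time $t\ge t_1$ the beam is contained in $[1+2(t-t_1),\,n+t]$. It is therefore empty at time $2t_1+n$, and the probes vanish one step later. This proves both (E1) and (E2).
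\end{proof}

\section{The proof of Theorem~\ref{unstable}}\label{unstsec}

From now on the initial configuration lies in $\{0,*\}^{\ZZ}$. We first show that the sites swept by a signal are protected for a long time, whatever happens elsewhere.

\begin{obs}\label{start}
If a signal starts at $(q,u)$, then at time $u$ the site $q+1$ is vacant or holds $\R$.
\end{obs}

\begin{proof}
This is clear if $u=0$. Otherwise the signal was created by (R3)(ii), so $q+1$ was vacant at time $u-1$.
\end{proof}

\begin{lemma}\label{protect}
Suppose that a signal visits every site of an interval $J$ of length $\ell$. Then each site of $J$ is occupied for the $\ell^a$ steps following this visit, and lit for the $\ell^b$ steps following it.
\end{lemma}

\begin{proof}
Call $v+t$ the \emph{phase} of the point $(v,t)$. It is constant along a signal. Order the space-time points by increasing phase, and within a phase from right to left. The state at each point then depends only on points earlier in this order.

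Let the signal have phase $\theta$, and let $[p,q]\supset J$ be the set of sites that it visits; possibly $p=-\infty$. We follow the sites of $[p,q]$ in the above order, from phase $\theta+1$. We stop when one of them receives $\R$ again, or when the phase exceeds $\theta+\ell^a$.

We claim that, until we stop, $[p,q]$ evolves as it would in isolation. That is, its sites carry fresh symbols and arrows $\leftarrow$ until the signal reaches $p$, and then form a block running the shuttle from its initial configuration. In this evolution, at any point of phase $\theta+j$ the shuttle has made fewer than $j$ steps. So by Lemma~\ref{clock}$(b)$, the site in question is occupied if $j\le\ell^a$, and lit if $j\le\ell^b$.

The claim follows by induction along the order, using (R4), once we know that the two neighbouring sites stay vacant. The site $p-1$ is vacant when the signal ends, and can become occupied only by receiving $\R$ from $p$. By Observation~\ref{start}, the site $q+1$ is vacant or holds $\R$ at phase $\theta+1$. So it is vacant until it first holds $\R$. When this happens it passes $\R$ to the occupied site $q$, in the same phase, and we stop. This proves the claim.

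Suppose that we stop because $v\in[p,q]$ receives $\R$ at phase $\theta'\le\theta+\ell^a$. If $v<q$, then one time step earlier $v+1$ was occupied and did not hold $\R$, so neither part of (R3) applies. Hence $v=q$. Every site of $[p,q]$ is occupied at phase $\theta'-1$, so the new signal visits all of $[p,q]$. We now repeat the argument with the new signal. The phase increases each time, so the lemma follows after finitely many repetitions.
\end{proof}

We next define events which force signals to be long. For an integer $\ell\ge2$, set
$$\ell_1=\big\lceil(10\ell)^{1/b}\big\rceil\qquad\text{and}\qquad\ell_2=\big\lceil(10\ell)^{1/a}\big\rceil,$$
and choose $L$ such that $80\le\ell_2\le\ell_1<\ell/10$ for every $\ell>L$. If $2\le\ell\le L$, let $A(v,\ell)$ be the event that every site of $[v,v+\ell)$ is initially in state $*$. If $\ell>L$, let
$$A(v,\ell)\;=\;A(v,\ell_1)\,\cap\,\bigcup_{z=v+\ell}^{v+2\ell}A(z,\ell_2).$$
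By induction, $A(v,\ell)$ depends only on the initial states in $[v,v+3\ell)$.

\begin{lemma}\label{relay}
If $A(v,\ell)$ holds, then
\begin{enumerate}
\item[$(a)$] $v$ and $v+1$ are initially in state $*$, and are lit at all times $t\le\ell^b$;
\item[$(b)$] some signal visits every site of $[v,v+\ell)$, and reaches $v$ by time $10\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v=0$, and we use induction on $\ell$. If $\ell\le L$, then the sites $0,\dots,\ell-1-t$ hold $\R$ at each time $t<\ell$. So the signal starting at $(\ell-1,0)$ satisfies $(b)$, and $(a)$ follows from Lemma~\ref{protect}.

Let $\ell>L$. By the induction hypothesis, $0$ and $1$ are initially in state $*$, and are lit up to time $\ell_1^b\ge10\ell$. By (R1) and (R2), at each time $t\le10\ell$ the beam contains $[0,t+1]$ and there is a probe at site $t$.

Choose $z\in[\ell,2\ell]$ such that $A(z,\ell_2)$ holds. Consider the signals that visit all of $[z,z+\ell_2)$ and reach $z$ before time $z$. There is at least one, since $10\ell_2<z$. Let $\sigma$ be the last of them to reach $z$, and suppose that it starts at $(q,u)$. Then $u+q-z<z$, so $q<2z\le 4\ell$ and $u<z\le q$. We have $\ell_2^a\ge10\ell$. So by Lemma~\ref{protect}, each site of $[z,q]$ is occupied from the visit of $\sigma$ until time $10\ell$.

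At time $q$, the site $q$ is occupied and has a probe. If $q+1$ is vacant at that time, then $q$ receives $\R$ at time $q+1$, by (R3)(ii). If not, then by Observation~\ref{start} the site $q+1$ holds $\R$ at some time in $[u,q]$, and passes it to $q$ by (R3)(i). In either case some signal $\sigma'$ is at $q$ at a time in $[u+1,q+1]$.

Since $\sigma'$ follows $\sigma$, it finds the sites of $[z,q]$ occupied, and reaches $z$ at a time $t'\le 2q+1-z\le3z$. By the choice of $\sigma$ we have $t'\ge z$. From time $t'$ until time $10\ell$ the beam contains $[0,z]$. So $\sigma'$ continues to $0$, arriving by time $4z\le8\ell$. This proves $(b)$. The sites $0$ and $1$ are lit until $\sigma'$ visits them, and for $\ell^b$ further steps by Lemma~\ref{protect}. This proves $(a)$.
\end{proof}

Now let the initial configuration be random, as in Theorem~\ref{unstable}, and write $\pi(\ell)=\Pr\big(A(0,\ell)\big)$. For $\ell>L$, the event $A(0,\ell_1)$ and the events $A(\ell+3i\ell_2,\ell_2)$, for $0\le i\le\ell/(3\ell_2)$, depend on disjoint sets of sites. Hence
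\begin{equation}\label{rec}
\pi(\ell)\;\ge\;\pi(\ell_1)\Big(1-\big(1-\pi(\ell_2)\big)^{\ell/(3\ell_2)}\Big)\;\ge\;\pi(\ell_1)\,\pi(\ell_2).
\end{equation}
In particular, $\pi(\ell)>0$ for every $\ell$.

\begin{lemma}\label{inf}
If $1/a+1/b\le1$, then $\inf_{\ell\ge2}\pi(\ell)>0$.
\end{lemma}

\begin{proof}
We first obtain a polynomial lower bound. Choose $\gamma>0$ with $2^{-\gamma}\le\eps^L$. We claim that $\pi(\ell)\ge(40/\ell)^\gamma$ for all $\ell\ge80$. This is clear if $\ell\le L$. If $\ell>L$, then $\ell_1\ell_2\le4(10\ell)^{1/a+1/b}\le40\ell$. So by~\eqref{rec} and induction,
$$\pi(\ell)\;\ge\;\left(\frac{1600}{\ell_1\ell_2}\right)^\gamma\;\ge\;\left(\frac{40}{\ell}\right)^\gamma.$$

Next we improve the exponent. Suppose that $\pi(\ell)=\Omega(\ell^{-\gamma})$ for some $\gamma>0$. Since $1-(1-x)^k\ge\frac12\min\{1,kx\}$, the first inequality in~\eqref{rec} gives
$$\pi(\ell)\;=\;\Omega\Big(\ell^{-\gamma/b}\min\big\{1,\;\ell^{\,1-1/a-\gamma/a}\big\}\Big).$$
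As $1/a+1/b\le1$, we may therefore replace $\gamma$ by $\max\{\gamma/b,\ \gamma-(1-1/a)\}$. Repeating this, we find that $\pi(\ell)=\Omega(\ell^{-\gamma})$ for every $\gamma>0$.

Finally, choose $\gamma>0$ so small that $\beta=1-(1+\gamma)/a>0$. By~\eqref{rec}, there is $c>0$ such that $\pi(\ell)\ge\pi(\ell_1)\big(1-e^{-c\ell^\beta}\big)$ for all $\ell>L$. Since $\ell_1<\ell$, iteration gives
$$\pi(\ell)\;\ge\;\eps^L\prod_{k>L}\big(1-e^{-ck^\beta}\big)\;>\;0$$
for every $\ell\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unstable}]
By Lemma~\ref{erodes}, $F$ is an $(a,b)$-eroder. Suppose that $1/a+1/b\le1$. By Lemma~\ref{inf}, with positive probability $A(0,\ell)$ holds for infinitely many $\ell$. By ergodicity, there are almost surely infinitely many $v<0$ such that $A(v,\ell)$ holds for infinitely many $\ell$. For each such $v$, Lemma~\ref{relay} shows that $v$ and $v+1$ start in the beam and are lit forever. By (R1), the beam then contains $[v,v+t+1]$ at every time $t$. So each site eventually joins the beam and never leaves it, which proves $(a)$.

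Now suppose that $a^{-s}+b^{-s}<1$. There is $L'\ge L$ such that $(\log\ell_1)^s+(\log\ell_2)^s\le(\log\ell)^s$ for all $\ell>L'$. Choose $D$ such that $\pi(\ell)\ge\exp\big(-D(\log\ell)^s\big)$ for $2\le\ell\le L'$. By~\eqref{rec} and induction, the same bound holds for every $\ell\ge2$. By Lemma~\ref{relay}, the site $v$ is lit at time $t$ whenever $A(v,t)$ holds, and $(b)$ follows.
\end{proof}

\section{Extensions and open questions}\label{Qsec}

Randomised repair rules are often simpler than deterministic ones (see~\cite{FMT}), so it is natural to ask for a version of Theorem~\ref{stable} that covers them. In a \emph{probabilistic cellular automaton}, the value $y_t(v)$ is a fixed function of the restriction of $y_{t-1}$ to $N(v,r)$ and of a random variable $U(v,t)$. These variables are independent and identically distributed, and independent of the initial configuration. We may assume that they take finitely many values, each with positive probability. Stabilisation from random perturbations is defined as before.

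The next theorem is an analogue, in discrete time, of the fixation theorem of~\cite{FSS}. It requires no monotonicity.

\begin{thm}\label{pca}
Consider a probabilistic cellular automaton that fixes every element of $X$. Suppose that there are constants $a,C\ge1$ with the following property. Whenever $y$ agrees with some $x\in X$ outside a set $S$ of size $n$, its trajectory almost surely agrees with $x$ outside $N(S,Cn)$ at all times, and reaches $X$ in expected time at most $Cn^a$. Then the automaton stabilises $X$ from random perturbations.
\end{thm}

\begin{proof}
The plan is to treat the places where repair is slow as additional errors. We may assume that $a$ is an integer, and that the patterns forbidden in $X$ have diameter at most $r$. A failure of (E2) would be witnessed by finitely many of the $U(v,t)$, so (E2) holds, with $b=1$, for every realisation of these variables.

Set $a'=a+d+2$. Call a cube $Q$ of side $n$ \emph{slow} if there are $x\in X$ and $y$, agreeing outside $Q$, such that $y_t\notin X$ at time $t=n^{a'}$. This event depends only on the $U(v,t)$ with $v\in N(Q,Cn)$.

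For fixed $x$ and $y$, the configuration $y_t$ always agrees with $x$ outside a cube of side at most $(2C+1)n$. By Markov's inequality, from any time it has conditional probability at least $1/2$ of reaching $X$ within $O(n^a)$ further steps. Moreover, whether $y_t\in X$ depends on $y$ only through its restriction to $N(Q,Cn+r)$. A union bound over these restrictions gives
\begin{equation}\label{slow}
\Pr(Q\text{ is slow})\;\le\;|\Sigma|^{O(n^d)}\,2^{-\Omega(n^{d+2})}\;\le\;\exp\big(-n^{d+1}\big)
\end{equation}
for all large $n$.

Let $y$ be an $\eps$-perturbation of $x\in X$, with error set $E$, and let $m$ be a large integer. Put $E_1=N(E,m)$, and let $E_2$ be the union of the sets $N(Q,1)$ over all slow cubes $Q$ of side at least $m$. We shall show that $E'=E_1\cup E_2$ is $\eps'$-random, where $\eps'$ can be made arbitrarily small by choosing first $m$ large and then $\eps$ small.

Any finite set $I$ has a subset of at least $|I|/(4m+1)^d$ sites at mutual distances greater than $2m$. If $I\subset E_1$, then each of these sites is within distance $m$ of a different error. So for small $\eps$ the set $E_1$ is $\eps_1$-random, where
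$$\eps_1=\big((2m+1)^d\eps\big)^{(4m+1)^{-d}}.$$

Now suppose that $I\subset E_2$. Take finitely many slow cubes $Q$, of side at least $m$, such that the sets $N(Q,1)$ cover $I$ and each of them meets $I$. Select greedily, in decreasing order of side length, cubes $Q_1,\dots,Q_k$ of sides $n_1,\dots,n_k$ for which the sets $N(Q_j,Cn_j)$ are disjoint. The sets $N\big(Q_j,(2C+2)n_j\big)$ then cover $I$, so $\sum_jn_j^d\ge c_0|I|$, where $c_0=(4C+5)^{-d}$. By~\eqref{slow} and independence, a given family of this kind consists of slow cubes with probability at most
$$\prod_j\exp\big(-n_j^{d+1}\big)\;\le\;e^{-c_0m|I|/2}\prod_j\exp\big(-n_j^{d+1}/2\big).$$
The sum of the last product over all families is at most
$$\exp\bigg(|I|\sum_{n\ge m}(n+2)^d\,e^{-n^{d+1}/2}\bigg)\;\le\;e^{|I|},$$
provided that $m$ is large. Hence $E_2$ is $\eps_2$-random, where $\eps_2=e^{1-c_0m/2}$. Since $E_1$ and $E_2$ are independent, $E'$ is $(\eps_1+\eps_2)$-random, as claimed.

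Apply Proposition~\ref{partition} to $E'$, with exponents $(a',1)$ and $s=1$; its constants do not depend on $m$. Two parts at distance one would be linked, so every cube contained in $E'$ lies in a single part. In particular, each part $S$ has size $n\ge m$. Let $Q\supset S$ be a cube of side $n$. If $Q$ were slow, then $N(Q,1)$ would lie in a single part. That part would be $S$, which is too small. So $Q$ is not slow, and $S$ is erasable for the realised sequence of local maps. We conclude from Lemma~\ref{sep}, exactly as in the proof of Theorem~\ref{stable}.
\end{proof}

We finish with two problems. When the spread is linear, Theorem~\ref{stable} allows every polynomial time, and we do not know how much further one can go.

\begin{prob}
Determine the functions $f$ such that every eroder which repairs errors of size $n$ in time $O(f(n))$, and satisfies \textup{(E2)} with $b=1$, stabilises from random perturbations.
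\end{prob}

The automaton of Section~\ref{consec} has a large alphabet and is far from monotone. By contrast, monotone eroders on two symbols are stable even against errors that arrive at every time step, by a theorem of Toom~\cite{Toom}.

\begin{prob}
Is there a quadratic-time eroder on two symbols that fails to remove Bernoulli errors of every positive density? Is there a monotone one on a larger ordered alphabet?
\end{prob}

\end{document}
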